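\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\T}{\mathcal T}
\newcommand{\bdy}{\partial}
\newcommand{\td}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\title[Inflations of cycles]{Inflations of Cycles and the Simplicial Volume of 3--Manifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact, orientable, irreducible 3--manifold with boundary, other than a 3--cell. Let $M_0$ be the result of compressing its boundary as far as possible, and let $H$ be the union of the cusped hyperbolic pieces in the geometric decomposition of $M_0$. We show that the simplicial volume of $M$ is at least $\Vol(H)/v_3-3\chi(M)-2\chi(M_0)$, and that it equals this number if and only if no piece of the decomposition is hyperbolic with geodesic boundary. This extends the formula of Gromov, Thurston and Soma to boundaries of higher genus, and it identifies the manifolds that attain the two inequalities of Bucher, Frigerio and Pagliantini. The proof sorts the simplices of a fundamental cycle in the way the tetrahedra of an inflation of an ideal triangulation are sorted. As an example of the method, we find minimal triangulations of all compression bodies.
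\end{abstract}

\maketitle

\section{Introduction}

The least number of tetrahedra needed to triangulate a 3--manifold is very hard to determine. Gromov's simplicial volume $\|M\|$ is the analogous number for triangulations with real coefficients, and it is a lower bound for the size of any triangulation. When $M$ is closed or is bounded by tori, $\|M\|$ is completely understood. By the work of Gromov, Thurston and Soma \cite{gro,thu,soma}, together with geometrization, it is the total volume of the hyperbolic pieces of $M$ divided by the volume $v_3$ of the regular ideal tetrahedron.

No such formula is available once the boundary has a component of higher genus. The difficulty can be seen in the inflation construction of Jaco and Rubinstein \cite{jac-rub-inflate}. They turn an ideal triangulation into a triangulation of the compact manifold by choosing a spine in each vertex-linking surface and adding tetrahedra of three kinds: one for each edge of a spine, one for each crossing, and some at the branch points. With real coefficients the added tetrahedra can be made negligible at a torus, but not at a surface of higher genus. We ask how many of them are really needed.

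The closest earlier work is that of Bucher, Frigerio and Pagliantini \cite{bfp}. They prove that $\|M\|\ge\frac34\|\bdy M\|$ for every compact 3--manifold, with equality for Seifert fibered spaces with 1--handles attached. They also prove that $\|M\|\ge\frac54\|\bdy M\|$ if $M$ is aspherical with incompressible boundary, with equality for the product of a closed surface and an interval. According to \cite{bfp-jungreis,fri-mor}, these two families contain the only 3--manifolds with a boundary component of higher genus whose simplicial volume had been computed.

We compute it for every compact, orientable, irreducible 3--manifold whose geometric decomposition has no piece with geodesic boundary. Let $M_0$ be obtained from $M$ by compressing the boundary as far as possible, and let $H$ be the union of the cusped hyperbolic pieces of $M_0$. If $M$ has non-empty boundary and is not a 3--cell, the answer is
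\[
\|M\|=\frac{\Vol(H)}{v_3}-3\chi(M)-2\chi(M_0).
\]
There is no restriction on how hyperbolic pieces, Seifert fibered spaces, $I$--bundles and 1--handles are put together. The condition on $M$ cannot be weakened: if there is a piece with geodesic boundary, then $\|M\|$ is strictly larger than the right-hand side. The precise statement is Theorem \ref{thm:main}. We do not find the exact value in that remaining case; see \cite{jun,fri-pag,bfp-jungreis} for estimates.

In Section 2 we fix notation and state the results we quote. Section 3 contains the lower bound. The simplices of an arbitrary fundamental cycle fall into five types. Four of them correspond to the ideal tetrahedra and the three kinds of added tetrahedra in an inflation, and the fifth accounts for compressions of the boundary. We estimate three disjoint groups of types separately, and this is why the three terms of the formula can be added. Two of the estimates come from explicit bounded cochains. These use the idea behind Gromov's additivity theorem \cite{gro,bbfipp}, that a simplex in a tree of spaces is non-degenerate in at most one of the spaces. For the third we crush away the simplices already counted and apply a handlebody count from \cite{bfp} to what is left.

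In Section 4 we build cycles that realize the bound, by inflating finite covers of the pieces. In Section 5 we give examples. The same sorting of tetrahedra, with integer coefficients, gives the exact size of a minimal triangulation of any compression body. This was known for handlebodies \cite{jac-rub-layered} and for products \cite{bfp,jjst}.

\section{Triangulations and cycles}

As in \cite{jac-rub-inflate}, a {\it triangulation} is a collection of tetrahedra with affine face pairings, and faces of the same tetrahedron may be paired. If we do not require the quotient to be a manifold at its vertices, we call it a {\it pseudo-manifold}. The unpaired faces of an oriented pseudo-manifold $P$ form a closed oriented surface $\bdy P$.

Singular chains have real coefficients and carry the $\ell^1$--norm. For a compact oriented manifold $M$, the {\it simplicial volume} $\|M\|$ is the infimum of the norms of the fundamental cycles of $(M,\bdy M)$. A triangulation with $n$ tetrahedra gives a fundamental cycle of norm at most $n$. For a closed oriented surface $S$, we have $\|S\|=\sum 4(g-1)$, summed over the components of genus $g\ge1$. If a map $S'\to S$ carries $[S']$ to $d[S]$, then $\|S'\|\ge |d|\,\|S\|$.

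In Sections 2--4, $M$ is a compact, connected, oriented, irreducible 3--manifold with non-empty boundary, and is not a 3--cell. Cut $M$ along a maximal system of compressing disks and discard the 3--cells. We call the result $M_0$, except that we take $M_0$ to be a solid torus if $M$ is a handlebody. Then $M$ is obtained from $M_0$ by attaching 1--handles. We call the attaching disks the {\it feet} of the handles. No component of $\bdy M$ or $\bdy M_0$ is a sphere, so
\begin{equation}\label{eq:chi}
\|\bdy M\|=-4\chi(M),\qquad \|\bdy M_0\|=-4\chi(M_0).
\end{equation}

We recall three known results. The first combines the theorems of Jaco--Shalen, Johannson and Thurston; see \cite{bon}. When a manifold is cut along annuli and tori, the copies of these surfaces in a piece form its {\it frontier}. The closure of the rest of the boundary of the piece is its {\it free boundary}.

\begin{thm}\label{thm:jsj}
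The manifold $M_0$ can be cut along disjoint essential annuli and incompressible tori into pieces of the following kinds.
\begin{itemize}
\item[(S)] A Seifert fibered space whose frontier is a union of fibers.
\item[(I)] An $I$--bundle over a surface of negative Euler characteristic, whose frontier is its vertical boundary.
\item[(H)] A manifold with no annuli in its frontier, whose interior has a complete hyperbolic metric of finite volume.
\item[(G)] A manifold which, after its frontier and boundary tori are removed, has a complete hyperbolic metric of finite volume with non-empty totally geodesic boundary.
\end{itemize}
\end{thm}

We let $H$ and $G$ denote the unions of the pieces of kinds (H) and (G); the manifold $G$ is often called the {\it guts}. Each component of $G$ has negative Euler characteristic, and the geodesic boundary of $G$ has area $-4\pi\chi(G)$. By splitting off collars of boundary tori, which are pieces of kind (S), we may assume that all tori in $\bdy H$ and $\bdy G$ belong to the frontier. We keep the feet of the handles disjoint from the frontiers.

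\begin{thm}[\cite{gro,thu,bbfipp}]\label{thm:hyp}
If $X$ is a piece of kind {\rm (H)} and $\ve>0$, then $X$ has a fundamental cycle $z$ with $\|z\|\le\Vol(X)/v_3+\ve$ and $\|\bdy z\|\le\ve$.
\end{thm}

\begin{thm}[\cite{mat-mor}]\label{thm:ubc}
If $T$ is a circle, an annulus or a torus, there is a constant $K$ such that every null-homologous $1$--cycle or $2$--cycle $u$ in $T$ bounds a chain of norm at most $K\|u\|$.
\end{thm}

We also use straightening \cite[Chapter 6]{thu}. Take a fundamental cycle of a compact manifold of dimension two or three whose interior is hyperbolic of finite volume. Lift each simplex, send any vertex on the boundary to the corresponding parabolic point, and take the geodesic simplex with the resulting vertices. The signed volumes of these simplices add up to the volume of the manifold.

\section{Crushing cycles}

Let $\td M$ be the universal cover of $M$ and let $\Gamma$ be its group of deck transformations. A $\Gamma$--invariant alternating function on tuples of points of $\td M$ defines a singular cochain on $M$, by evaluation on the vertices of a lifted simplex. All our cochains are of this form, some of them defined only on points of $\bdy\td M$.

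Rational cycles suffice to compute $\|M\|$; see \cite[Section 1]{bfp}. Hence, to bound $\|M\|$ from below, we may consider an integral relative cycle
\[
z=\sum_{i=1}^n\pm\sigma_i
\]
representing $d\,[M,\bdy M]$, with $d>0$, and bound $n/d$. After a homotopy that is fixed on the simplices in $\bdy M$, we may assume that all vertices of the $\sigma_i$ lie in $\bdy M$.

Lift $\sigma_i$ to $\td M$ and group its vertices according to the components of $\bdy\td M$ that contain them. There are five possibilities, which we name and count as follows.
\[
\begin{array}{l|ccccc}
\text{type}&\text{ideal}&\text{band}&\text{crossing}&\text{branch}&\text{flat}\\ \hline
\text{sizes of the groups}&1,1,1,1&2,1,1&2,2&3,1&4\\
\text{number of simplices}&n_I&n_B&n_C&n_R&n_F
\end{array}
\]
A branch simplex has a {\it base}, spanned by the group of three vertices, and an {\it apex}. The first four types are modeled on the tetrahedra of an inflation: those of the ideal triangulation, and those added at a face, at a crossing and at a branch point.

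\subsection{Walls}
Let $Y$ be a lift to $\td M$ of a piece, or of a component of $M_0$. The {\it walls} of $Y$ are the lifts of frontier components and of feet that lie in $Y$; for a component of $M_0$ these are just the lifts of feet. Each wall separates $\td M$. We say that a point is {\it behind} the wall if it lies in the closure of the side that does not contain $Y$. We will use the following observation three times.

\smallskip
\noindent$(*)$ {\it Suppose $Y$ and $Y'$ are such lifts, with disjoint interiors. Then $Y'$ is behind a wall $w$ of $Y$, and $Y$ is behind a wall $w'$ of $Y'$. Every point of $\td M$ is behind $w$ or behind $w'$.}

\begin{lem}\label{lem:ideal}
$n_I\ge d\,\Vol(H)/v_3$.
\end{lem}

\begin{proof}
Let $Y$ be a lift of a component of $H$, and identify its interior with $\mathbb H^3$. Define $r_Y\colon\td M\to\mathbb H^3\cup\bdy\mathbb H^3$ to be the identity on the interior of $Y$ and to send everything behind a wall to the parabolic point of that wall. Put
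\[
V(x_0,\dots,x_3)=\sum_Y\operatorname{vol}\bigl(r_Y(x_0),\dots,r_Y(x_3)\bigr),
\]
where vol is the signed volume of the geodesic tetrahedron. If $Y\neq Y'$, then by $(*)$ two of the $x_i$ are behind $w$ or two are behind $w'$. So at most one term of the sum is non-zero. Thus $V$ is a cocycle and $|V|\le v_3$.

Each $r_Y$ is constant on each component of $\bdy\td M$. Hence $V$ is a relative cocycle, and it vanishes on every $\sigma_i$ that is not ideal. It also vanishes on simplices that miss the interior of $H$. Evaluating $V$ on a fundamental cycle that is a sum of fundamental cycles of $H$ and of the closure of $M\setminus H$, we get $\Vol(H)$. So $d\,\Vol(H)=\langle V,z\rangle\le v_3n_I$.
\end{proof}

\subsection{Area cocycles}
We define two bounded 2--cocycles on triples of points that lie in a single component $A$ of $\bdy\td M$.

Give each component of $\bdy M_0$ of genus at least two a hyperbolic metric. Suppose $W$ is a lift of a component of $M_0$, and $\Pi$ is a hyperbolic plane in $\bdy W$ that meets $A$. A path in $A$ that leaves $W$ through a wall can return only through the same wall. So $A$ meets $W$ only in $\Pi$. Define $r_\Pi\colon A\to\Pi$ by sending all points behind a wall to the center of that wall and fixing the other points. Put
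\[
a_0(x,y,u)=\frac1\pi\sum_\Pi\area\bigl(r_\Pi(x),r_\Pi(y),r_\Pi(u)\bigr),
\]
using signed area. By $(*)$, at most one term is non-zero, so $|a_0|\le1$. Evaluating on a fundamental cycle of $\bdy M$ subdivided along the boundaries of the feet gives
\begin{equation}\label{eq:a0}
\langle a_0,[\bdy M]\rangle=\area(\bdy M_0)/\pi=\|\bdy M_0\|,
\end{equation}
where tori are given area zero.

Next let $Y$ be a lift of a component of $G$. Without its frontier, $Y$ is a convex subset of $\mathbb H^3$ bounded by planes. The closures $\overline\Pi$ of two of these planes are disjoint or are tangent at a parabolic point. Define $r_Y$ on $\td M$ by sending everything behind a lifted foot to the center of that foot, sending everything behind a lifted frontier component to its parabolic point, and fixing the remaining points.

A component $A$ of $\bdy\td M$ meets at most one boundary plane of $Y$. Otherwise a path in $A$ would leave $Y$ through one edge of a lifted frontier annulus and return through the other edge. We could push this path off the lifted 1--handles, and then a spanning arc of the annulus would be homotopic into $\bdy M_0$, keeping its ends fixed. This is impossible for an essential annulus.

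If $A$ meets the boundary plane $\Pi$ of $Y$, it follows that $r_Y(A)\subset\overline\Pi$, and we write $r_\Pi$ for the restriction of $r_Y$ to $A$. Define $a_G$ by the same formula as $a_0$, summing now over these planes. As before, $|a_G|\le 1$ and
\begin{equation}\label{eq:aG}
\langle a_G,[\bdy M]\rangle=-4\chi(G).
\end{equation}

\begin{lem}\label{lem:band}
$n_B+n_C\ge d\,\bigl(\tfrac14\|\bdy M_0\|-\chi(G)\bigr)$.
\end{lem}

\begin{proof}
Let $a$ be either $a_0$ or $a_G$. Suppose $\Pi$ is one of the planes used to define $a$ on a component $A$. For each point $c\in\bdy\td M\setminus A$ we will choose a {\it shadow} $r_\Pi(c)\in\overline\Pi$. The choice will be $\Gamma$--equivariant, and will have the property that, for $x,y\in A$, at most one plane $\Pi$ gives a non-degenerate triangle $r_\Pi(x),r_\Pi(y),r_\Pi(c)$.

Given the shadows, define an alternating cochain $\theta$ on triples in $\bdy\td M$ as follows. If at least two of the three points lie in one component $A$, use the formula that defines $a$ on $A$. Otherwise put $\theta=0$. Then $|\theta|\le1$, and $\theta=a$ on simplices in $\bdy M$. So
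\begin{equation}\label{eq:theta}
\langle\delta\theta,z\rangle=d\,\langle a,[\bdy M]\rangle.
\end{equation}
On an ideal simplex, $\theta$ vanishes on every face. On a flat or branch simplex, all four faces use the same component $A$, and $\delta\theta=0$ because signed area is a cocycle. On a band, $\theta$ vanishes on two faces, so $|\delta\theta|\le2$. On a crossing, $|\delta\theta|\le 4$.

For $a=a_0$, choose a point $p(A,c)\in A$ equivariantly for every pair $(A,c)$. This is possible because $\Gamma$ acts freely on the points $c$. Put $r_\Pi(c)=r_\Pi(p(A,c))$. The required property holds by $(*)$, and \eqref{eq:a0} and \eqref{eq:theta} give
\begin{equation}\label{eq:bc}
2n_B+4n_C\ge d\,\|\bdy M_0\|.
\end{equation}

For $a=a_G$, we make the shadow of $c$ depend only on the component $B$ of $\bdy\td M$ that contains $c$. Let $\Pi$ be a boundary plane of $Y$. If $B$ meets another boundary plane of $Y$, the shadow is the foot in $\Pi$ of the common perpendicular of the two planes, or their point of tangency. If not, $r_Y(B)$ is a single point, and the shadow is its orthogonal projection to $\overline\Pi$.

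To check the required property, suppose $A$ meets planes $\Pi\subset Y$ and $\Pi'\subset Y'$ with $Y\ne Y'$. Let $w,w'$ be as in $(*)$. Since $A$ passes through both walls, $s=r_Y(w)$ lies in $\overline\Pi$ and $s'=r_{Y'}(w')$ lies in $\overline{\Pi'}$. If $c$ is behind $w$, then either $r_Y(B)=\{s\}$, or $B$ meets a plane of $Y$ tangent to $\Pi$ at $s$. In both cases $r_\Pi(c)=s$. The same holds for $w'$. So two of $x,y,c$ are sent to $s$ by $r_\Pi$, or two are sent to $s'$ by $r_{\Pi'}$, as required.

Now consider a crossing with vertices $x,y\in A$ and $c,c'\in B$. With this choice of shadows, $\theta(x,y,c)=\theta(x,y,c')$ and $\theta(x,c,c')=\theta(y,c,c')$. So $\delta\theta$ vanishes on crossings as well, and \eqref{eq:aG} and \eqref{eq:theta} give $2n_B\ge-4d\chi(G)$. Adding this to \eqref{eq:bc} and dividing by four proves the lemma.
\end{proof}

\subsection{The crushed pseudo-manifold}
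The count in the next lemma comes from the proof of Theorem 1 of \cite{bfp}. We keep track of the vertex-linking surfaces, which are discarded there.

\begin{lem}\label{lem:handle}
Let $P$ be a connected oriented pseudo-manifold with $m$ tetrahedra and $f$ unpaired faces. Let $\Sigma$ be a union of links of vertices not in $\bdy P$. Then
\[
m\ge g(\bdy P)+g(\Sigma)-1+f/2,
\]
where $g$ denotes the sum of the genera of the components. Consequently, $m\ge\frac34\|\bdy P\|+\frac14\|\Sigma\|$, and this last inequality does not require $P$ to be connected.
\end{lem}

\begin{proof}
Removing an open regular neighborhood of the vertices and edges of $P$ leaves a handlebody, which retracts to the dual graph. That graph has $m$ vertices and $(4m-f)/2$ edges, so the handlebody has genus $\gamma=m+1-f/2$. Its boundary contains disjoint copies of $\bdy P$ and $\Sigma$, each with some disks removed. Hence $\gamma\ge g(\bdy P)+g(\Sigma)$, which is the first inequality.

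If $\gamma=0$, the second inequality is trivial. Otherwise $\|\bdy P\|+\|\Sigma\|\le4(\gamma-1)$ and $\|\bdy P\|\le f$, and it follows from $m=\gamma-1+f/2$. Both sides of the second inequality are additive over components.
\end{proof}

\begin{lem}\label{lem:branch}
$n_R+n_F\ge d\,\bigl(\frac34\|\bdy M\|+\frac14\|\bdy M_0\|\bigr)$.
\end{lem}

\begin{proof}
Let $z_F$ be the sum of the flat terms of $z$. Let $c$ be the sum of the bases of the branch terms, each with the sign it has in $\bdy z$. In the expansion of $\bdy z$, collect the triangles whose three lifted vertices lie in one component of $\bdy\td M$. All other triangles cancel, since $\bdy z$ lies in $\bdy M$. We obtain
\begin{equation}\label{eq:c}
\bdy z=\bdy z_F+c.
\end{equation}
So $c$ is a cycle, and $\langle a_0,c\rangle=d\,\|\bdy M_0\|$ by \eqref{eq:a0}.

Pair the edges of the $n_R$ triangles of $c$ as they cancel in $\bdy c$. This gives a closed oriented surface $\Sigma$ with a map to $M$. A lift of this map to the universal cover of a component of $\Sigma$ sends all vertices into one component of $\bdy\td M$. Thus $a_0$ pulls back to a bounded class on $\Sigma$ of norm at most one, and
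\[
\|\Sigma\|\ge d\,\|\bdy M_0\|.
\]

Take the cone on each component of $\Sigma$, and one tetrahedron for each term of $z_F$. Pair the bases of the cones and the faces of these tetrahedra as they cancel in \eqref{eq:c}. The result is an oriented pseudo-manifold $P$ with $n_R+n_F$ tetrahedra, and $\Sigma$ is the union of the links of the cone points. We say that $P$ is obtained by {\it crushing} $z$.

The unpaired faces of $P$ are the triangles of $\bdy z$. Two edges that do not contain a cone point are identified in $P$ only if they are the same singular 1--simplex. So $\bdy P$ maps to $\bdy M$ and represents $d[\bdy M]$. Hence $\|\bdy P\|\ge d\,\|\bdy M\|$, and Lemma \ref{lem:handle} completes the proof.
\end{proof}

Lemmas \ref{lem:ideal}, \ref{lem:band} and \ref{lem:branch} count disjoint sets of simplices. Adding them and using \eqref{eq:chi}, we have the following theorem.

\begin{thm}\label{thm:lower}
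$\displaystyle\|M\|\ge\frac{\Vol(H)}{v_3}-3\chi(M)-2\chi(M_0)-\chi(G)$.
\end{thm}

\section{Inflations of cycles}

We now construct efficient cycles one piece at a time. We need them to be small on the frontiers, so that they can be glued.

\begin{defn}
Let $X$ be a compact oriented 3--manifold and let $F\subset\bdy X$ be a union of disjoint annuli and tori, called the frontier. We say that $X$ {\it costs at most} $\kappa$ if, for every $\ve>0$, it has a fundamental cycle $z$ with
\[
\|z\|\le\kappa+\ve,\qquad \bdy z=u+u',\qquad \|u\|\le\ve,
\]
where $u$ is a fundamental cycle of $(F,\bdy F)$ and $u'$ lies in the free boundary.
\end{defn}

Suppose an $m$--fold cover of $X$ has a triangulation with $n$ tetrahedra in which the preimage of $F$ is a subcomplex with $s$ triangles. Projecting to $X$ and dividing by $m$ gives such a cycle with $\|z\|\le n/m$ and $\|u\|\le s/m$.

\begin{lem}\label{lem:glue}
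If $M$ is obtained from manifolds $X_j$ by gluing their frontier components in pairs, and $X_j$ costs at most $\kappa_j$, then $\|M\|\le\sum\kappa_j$.
\end{lem}

\begin{proof}
Choose cycles $z_j$ as in the definition. Let $T$ be one of the annuli or tori in $M$. The two sides of $T$ contribute fundamental cycles of $(T,\bdy T)$ with opposite orientations. Their sum $u_T$ has norm at most $2\ve$.

The cycle $\bdy u_T$ is null-homologous in $\bdy T$ and has norm at most $6\ve$. By Theorem \ref{thm:ubc}, it bounds a chain $c_T$ in $\bdy T$ of norm at most $6K\ve$. Then $u_T-c_T$ is a null-homologous cycle in $T$, and it bounds a chain $b_T$ of norm at most $K(2+6K)\ve$. Since $\bdy T\subset\bdy M$, the chain $\sum z_j-\sum b_T$ is a fundamental cycle of $M$. Now let $\ve$ tend to zero.
\end{proof}

\noindent{\bf Hyperbolic and Seifert fibered pieces.}
A piece $X$ of kind (H) costs at most $\Vol(X)/v_3$, by Theorem \ref{thm:hyp}. A piece of kind (S) has non-empty boundary, so it is finitely covered by a product of a surface and a circle, with the frontier a union of circle fibers. This product covers itself with any degree, preserving the frontier. So the piece costs nothing.

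\smallskip
\noindent{\bf $I$--bundles.}
Here we inflate with as few crossings as possible. For closed surfaces the resulting count is that of \cite{bfp,jjst}.

\begin{lem}\label{lem:bundle}
A piece $X$ of kind {\rm (I)} with non-empty frontier costs at most $-5\chi(X)$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a connected orientable surface with $\chi(\Sigma)<0$ and $b\ge1$ boundary components. Choose a cell decomposition of $\Sigma$ with one face and $b$ vertices, one on each boundary component. It has $e=b+1-\chi(\Sigma)$ edges. Each cell $\sigma$ has a dual cell $\sigma^*$. The dual of a boundary edge is an arc running to the boundary, and the dual of a vertex is a polygon with one side in the boundary.

The surface $\Sigma$ is a union of handles $\sigma\times\sigma^*$, one for each cell. In $\Sigma\times I$, collapse the top of each $\sigma\times\sigma^*\times I$ onto $\sigma$ and the bottom onto $\sigma^*$. These collapses are cell-like and do not change the topological type of $\Sigma\times I$ or of its vertical boundary. They decompose it into the joins $\sigma*\sigma^*$.

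The face gives a pyramid over a polygon with $2e-b$ sides. Each edge gives a tetrahedron, which is a crossing. The vertices give $b$ pyramids whose bases have $2e+b$ sides in all. Subdividing the pyramids, we get a triangulation with
\[
(2e-b-2)+e+(2e-b)=-5\chi(\Sigma)+3b+3
\]
tetrahedra and with $2b$ triangles in the vertical boundary.

Surface groups are residually finite, so $X$ has $m$--fold covers of the form $\Sigma\times I$ with $b/m$ arbitrarily small. The lemma follows.
\end{proof}

\noindent{\bf Handles.}
Let $Z$ consist of two solid tori joined by a 1--handle. Its frontier is a longitudinal annulus on each solid torus, disjoint from the feet.

\begin{lem}\label{lem:Z}
$Z$ costs at most $3$.
\end{lem}

\begin{proof}
Map $\pi_1(Z)$ to $\mathbb Z/m$ by sending the cores of both solid tori to $1$. The corresponding cover consists of two solid tori, each with one longitudinal frontier annulus, joined by $m$ handles. Triangulate the two solid tori, independently of $m$, with the annuli as subcomplexes.

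A 1--handle can be added to a triangulation by gluing the two ends of a prism, made of three tetrahedra, to two boundary triangles \cite{bfp}. Add one handle joining the free boundaries of the solid tori. The free boundary is now connected, so the positions of the remaining $m-1$ handles in it do not affect the topological type. Add them in the same way, respecting orientation. We obtain a triangulation of the cover with $3m+O(1)$ tetrahedra and $O(1)$ triangles in the frontier.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $M$ be a compact, connected, orientable, irreducible $3$--manifold with non-empty boundary, other than a $3$--cell. Let $M_0$, $H$ and $G$ be as in Section 2. Then
\[
\|M\|\ge\frac{\Vol(H)}{v_3}-3\chi(M)-2\chi(M_0),
\]
and equality holds if and only if $G$ is empty.
\end{thm}

\begin{proof}
If $G$ is not empty, then $\chi(G)<0$ and the inequality is strict by Theorem \ref{thm:lower}. Suppose $G$ is empty. We need only the upper bound.

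First we refine the decomposition of $M_0$. Cut each $I$--bundle over a closed surface along the vertical annulus over a two-sided non-separating curve. Then split off a collar of each frontier annulus of each $I$--bundle, and regard these collars as pieces of kind (S). Now every component of $\bdy M_0$ meets the free boundary of a piece of kind (S).

There are $h=\chi(M_0)-\chi(M)$ handles. Slide each of their feet into its own annulus of fibers in the free boundary of a piece of kind (S), and split off a collar of that annulus. Each handle, together with the two collars at its feet, is a copy of $Z$. Thus $M$ is glued along annuli and tori from $h$ copies of $Z$ and from pieces of kinds (S), (I) and (H). The Euler characteristics of the $I$--bundles add up to $\chi(M_0)$. By Lemmas \ref{lem:glue}, \ref{lem:bundle} and \ref{lem:Z},
\[
\|M\|\le\frac{\Vol(H)}{v_3}-5\chi(M_0)+3h=\frac{\Vol(H)}{v_3}-3\chi(M)-2\chi(M_0).\qedhere
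\]
\end{proof}

Using \eqref{eq:chi}, we can read off the cases of equality in the two inequalities of \cite{bfp}.

\begin{cor}
Let $M$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item $\|M\|=\frac34\|\bdy M\|$ if and only if every piece of $M_0$ is of kind {\rm (S)}; that is, $M$ is obtained by attaching $1$--handles to graph manifolds.
\item If $\bdy M$ is incompressible, then $\|M\|=\frac54\|\bdy M\|$ if and only if every piece is of kind {\rm (S)} or {\rm (I)}.
\end{enumerate}
\end{cor}

\section{Examples}

\noindent{\bf Example. Knot exteriors with handles.}
The complement of the figure-eight knot has volume $2v_3$. Its exterior with $h$ orientable 1--handles attached therefore has simplicial volume $2+3h$. The boundary connected sum of two copies of the exterior has simplicial volume $7$.

\medskip
\noindent{\bf Example. Books of $I$--bundles.}
Suppose $M$ has incompressible boundary and is made by gluing $I$--bundles of negative Euler characteristic to solid tori along their vertical annuli. Then $\|M\|=-5\chi(M)$. The answer does not depend on the order of the pages around the solid tori, or on how many times they wind.

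\medskip
\noindent{\bf Example. Compression bodies.}
Let $C$ be a connected orientable compression body. Suppose that $\bdy_+C$ has genus $g\ge1$, and that $\bdy_-C$ has components $S_1,\dots,S_k$ of genera $g_i\ge1$. Theorem \ref{thm:main} gives
\[
\|C\|=3(g-1)+7\sum(g_i-1).
\]
In this case the count is sharp for triangulations as well.

\begin{thm}
A minimal triangulation of $C$ has
\[
3g+7\sum g_i-2k-2=\|C\|+5k+1
\]
tetrahedra.
\end{thm}

\begin{proof}
The case $k=0$ is in \cite{jac-rub-layered}, so suppose $k\ge1$. Put $g_-=\sum g_i$.

\smallskip
\noindent{\bf Step 1.} Construct a triangulation of this size.

Triangulate $S_i\times I$ with $10g_i-4$ tetrahedra \cite{bfp,jjst}. Join these products by $k-1$ prisms. A vertical edge of each prism joins distinct vertices and lies in the boundary, so it can be collapsed. This replaces the prism by a pyramid made of two tetrahedra. Now attach $g-g_-$ further prisms. The total is
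\[
10g_--4k+2(k-1)+3(g-g_-)=3g+7g_--2k-2.
\]

\smallskip
\noindent{\bf Step 2.} Crush an arbitrary triangulation $\T$ of $C$.

Move the interior vertices of $\T$ to $\bdy C$ by a homotopy fixed on $\bdy C$, and sort the tetrahedra into the five types. We form $\Sigma$ and $P$ as in Lemma \ref{lem:branch}, but let $\T$ dictate the pairings. The bases and the faces of flat tetrahedra keep their pairings from $\T$.

To pair the edges of the bases, start at such an edge, leave its branch tetrahedron through the other face containing the edge, and continue around the edge. We pass through bands and crossings until we reach another face of a branch tetrahedron, and we pair the two base edges. Call the resulting edge of $\Sigma$ {\it supported} if we passed through at least one band or crossing. A band supports at most one edge and a crossing at most two. With these pairings, $\bdy P=\bdy C$.

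For a component $S$ of $\bdy C$, let $P_S$ be the component of $P$ that contains it, and let $\Sigma_S$ be the union of the links of the cone points of $P_S$. All other vertices of $P_S$ map to $S$, so distinct components $S$ give distinct $P_S$. Moreover, $\Sigma_S$ is homologous to $S$ in $C$.

\smallskip
\noindent{\bf Step 3.} Count the tetrahedra.

The compression body is homotopy equivalent to a wedge of the $S_i$ and some circles. So there is a subspace $U_S$ of $H^1(C;\mathbb Q)$ on which the form $\langle\phi\cup\psi,[S]\rangle$ is non-degenerate. It has dimension $2g_i$ if $S=S_i$, and dimension $2g_-$ if $S=\bdy_+C$. The same form is given by $\Sigma_S$, so $g(\Sigma_S)\ge\frac12\dim U_S$. The surface $S$ has at least $4g(S)-2$ triangles. By Lemma \ref{lem:handle}, $P_S$ has at least $3g(S)-2+\frac12\dim U_S$ tetrahedra. Summing over $S$,
\[
n_R+n_F\ge3g+5g_--2k-2.
\]

Let $E\subset\Sigma_S$ be the union of the supported edges. Across an unsupported edge, the two lifted branch tetrahedra have the same apex. Hence the deck transformation given by a loop in $\Sigma_S\setminus E$ fixes a point, and the loop is null-homotopic in $C$. So every $\psi\in U_S$ vanishes on $\Sigma_S\setminus E$. If $\phi\in U_S$ vanishes on $E$, then $\phi\cup\psi$ vanishes on $\Sigma_S$ for all $\psi\in U_S$, and therefore $\phi=0$. It follows that $E$ has at least $\dim U_S$ edges.

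Summing over $S$ gives $n_B+2n_C\ge4g_-$, so $n_B+n_C\ge2g_-$. Together with the bound on $n_R+n_F$, this proves the theorem.
\end{proof}

\end{document}
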